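\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bpartial}{\boldsymbol{\partial}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bfseries Induced quantum numbers of a system\\
of magnetic monopoles at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the quantum numbers induced in a Dirac field by any finite set of
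pointlike monopoles and antimonopoles, placed at arbitrary positions in an
arbitrary smooth magnetic field, for all local self-adjoint boundary
conditions at the poles. The vacuum and thermal averages are expressed exactly
through one finite matrix. If the poles have a common vacuum angle, the matrix
drops out, and the induced charge at every temperature equals that of a single
pole with the total magnetic charge. Closed formulas, including the induced
angular momentum, also hold for like poles with arbitrary boundary conditions.
For opposite poles with unrelated angles the thermal charge is in general not
additive, although the fractional part of the vacuum charge is. We find when
the vacuum charge is sharp. In particular, a monopole--antimonopole pair at
vacuum angle $\pi$ has a sharp charge at every separation, whereas an isolated
pole does not.
\newline PACS numbers: 14.80.Hv, 11.30.Er, 11.10.Wx
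\end{abstract}

\section{Introduction}

A pointlike magnetic monopole polarizes the vacuum of a Dirac field of charge
$e$ and mass $M>0$. The Dirac hamiltonian needs a boundary condition at the
pole \cite{Kaz,Gold,Cal1}, and the rotationally invariant conditions are
labelled by an angle $\Theta$. Grossman \cite{Gro} and Yamagishi \cite{Yam}
computed the vacuum charge of a pole of strength $g$ and recovered Witten's
dyon charge \cite{Wit}. At temperature $T=(k_B\beta)^{-1}$ the induced fermion
number is $2|eg|\,\nu(\Theta,T)$, where \cite{Cor,GPS,Dun}
\begin{equation}\label{nu}
\nu(\Theta,T)=-\frac M\beta\sum_{n=0}^\infty
\frac{\sin\Theta}{\kappa_n(\kappa_n+M\cos\Theta)},\quad
\kappa_n=\sqrt{M^2+\omega_n^2},\quad \omega_n=\frac{(2n+1)\pi}\beta .
\end{equation}
At zero temperature $\nu(\Theta,0)=-\Theta/2\pi$ for $|\Theta|<\pi$, and
$\nu(\pi,0)=0$. Sitenko, Solovyov and Vlasii \cite{SSV} showed that the
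squared orbital, spin and total angular momenta are induced in proportion to
the charge. They also showed that the charge is sharp at zero temperature
precisely when $\Theta\ne\pi$ (all angles are taken modulo $2\pi$).

These calculations rest on explicit solutions in spherical waves. They do not
tell whether Eq.~\eqref{nu} is a property of magnetic charge or only of one
symmetric field. The distinction matters, because thermal induced charges
generically depend on the details of the background \cite{AD,DR}. The monopole
is listed in Ref.~\cite{AD} among the exceptions, but on the basis of the
one-pole result. For several poles, index formulas and zero modes are known
for a different operator, which contains a singular Higgs field
\cite{MRV,LP}, and there are studies with lattice fermions \cite{Aok,CNR}. We
know of no continuum calculation of the thermal quantum numbers for more than
one Dirac pole.

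In this paper we solve the problem for the background
\begin{equation}\label{B}
\mathbf B(\br)=\sum_a g_a\frac{\br-\br_a}{|\br-\br_a|^3}+\mathbf B_0(\br),
\qquad q_a=eg_a\in\tfrac12\mathbb Z\setminus\{0\}.
\end{equation}
The sum is finite, and the points $\br_a$ are distinct. The field
$\mathbf B_0=\bpartial\times\mathbf A_0$ is smooth in the whole space and need
not decay at infinity. Wave functions are sections of the corresponding line
bundle \cite{WY}. We put
\begin{equation}
q=\sum_aq_a,\qquad N_\pm=\sum_{\pm q_a>0}2|q_a|,\qquad N=N_++N_-,
\end{equation}
so that $N_+-N_-=2q$, and denote by $d$ the least distance between poles of
opposite signs. The most general boundary condition at pole $a$ is given by a
unitary matrix $U_a$ of order $2|q_a|$. Refs.~\cite{Cor,Dun,SSV} concern one
pole with $\mathbf B_0=0$ and $U_a=\e^{\ii\Theta}$.

The general result is Eq.~\eqref{vac} at zero temperature and
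Eq.~\eqref{thermal} at nonzero temperature. For a common vacuum angle it gives
the fermion number $2q\,\nu(\Theta,T)$ in every background \eqref{B}. We also
determine the induced angular momentum, count the zero modes that make the
charge fluctuate, and show how additivity fails for other boundary conditions.

Instead of solving the Dirac equation explicitly, we work with the boundary
values of its solutions. The tools are standard: boundary triples and Krein's
resolvent formula \cite{BHS}, and exponential weights of Agmon type
\cite{Agm}. We derive the versions that we need. The reduction of a spectral
asymmetry to boundary terms is in the spirit of Refs.~\cite{Cal2,NS}.

\section{Observables and their vacuum and thermal averages}

Let $\cH$ be the space of square integrable two-component spinors. In the
chiral representation the hamiltonian acts on
$\psi=(\psi_R,\psi_L)\in\cH\oplus\cH$ as
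\begin{equation}\label{H}
H=\begin{pmatrix}D&M\\ M&-D\end{pmatrix}=\tau_3D+\tau_1M,\qquad
D=-\bsigma\cdot(\ii\bpartial+e\mathbf A),
\end{equation}
where the Pauli matrices $\tau_j$ act on the chirality index.

Let $\Upsilon$ be a one-particle operator that acts in the same way on both
chiralities. The thermal average of the corresponding field observable is
$O_\Upsilon(T)=-\frac12\Tr\Upsilon\tanh(\frac12\beta H)$ \cite{NS,SSV}. For
$\Upsilon=I$ it is the fermion number, and $eO_I$ is the charge. In this
formula spinor indices are summed before the integration over space.
Accordingly, we write $\tr_\tau$ for the sum of the two diagonal chirality
blocks and define
\begin{equation}\label{def}
O_\Upsilon(T)=\Tr_{\cH}\Upsilon\cN(T),\qquad
\cN(T)=-\tfrac12\tr_\tau\tanh(\tfrac12\beta H).
\end{equation}
At $T=0$ the hyperbolic tangent is replaced by $\sgn H$, with $\sgn0=0$. We
shall prove that $\cN(T)$ is of trace class. The charge density is therefore
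absolutely integrable, and no subtraction or volume cutoff is needed.

Expanding $\tanh$ in partial fractions, one has
\begin{equation}\label{mats}
\cN(T)=-\frac1\beta\sum_{n=0}^\infty X(\omega_n),\quad
\cN(0)=-\frac1{2\pi}\int_0^\infty\!\dd\omega\,X(\omega),\quad
X(\omega)=\tr_\tau\frac{2H}{H^2+\omega^2}.
\end{equation}
The sum and the integral converge strongly by the spectral theorem.

The thermal correlation of two conserved observables is \cite{DR,SSV}
\begin{equation}\label{corr}
\Delta(T;\Upsilon_1,\Upsilon_2)=\tfrac14\Tr\Upsilon_1\Upsilon_2\,
\mathrm{sech}^2(\tfrac12\beta H)
=-\frac1{\beta^2}\Tr\Upsilon_1\Upsilon_2\sum_{n\in\mathbb Z}(H-\ii\omega_n)^{-2}.
\end{equation}
At $T>0$ it contains a bulk term that grows with the volume. As in
Ref.~\cite{SSV}, we take the limit $T\to0$ before the infinite-volume limit,
that is, under the trace:
\begin{equation}\label{corr0}
\Delta(0;\Upsilon_1,\Upsilon_2)=\tfrac14\Tr_{\ker H}\Upsilon_1\Upsilon_2 .
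\end{equation}
An observable is sharp at zero temperature if
$\Delta(0;\Upsilon,\Upsilon)=0$.

\section{Solutions to the Dirac equation in the multimonopole background}

Let $\cD$ consist of all $u\in\cH$ with $Du\in\cH$, the derivatives being
taken in the sense of distributions away from the poles. It carries the norm
$\|u\|+\|Du\|$. We first find how such spinors behave at a pole.

For a single pole $q_a$ at the origin there is an orthonormal basis of angular
spinors, consisting of $\eta_m$ with $j=|q_a|-\frac12$ and of
$\xi^{(1,2)}_{jm}$ with $j\geq|q_a|+\frac12$. It satisfies \cite{Kaz}
\begin{equation}\label{radial}
D\,\frac fr\eta_m=-\ii\sgn(q_a)\frac{f'}r\eta_m,\qquad
D\,\frac fr\xi^{(1,2)}_{jm}
=\frac\ii r\Bigl(f'\mp\frac\mu rf\Bigr)\xi^{(2,1)}_{jm}
\end{equation}
for any $f(r)$, where $\mu=[(j+\frac12)^2-q_a^2]^{1/2}\geq\sqrt2$. Moreover,
$\bsigma\cdot\br\,\eta_m=\sgn(q_a)\,r\eta_m$. Since $r^{-\mu}$ is not square
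integrable at the origin, the radial operators of the higher waves are
essentially self-adjoint on functions with compact support in $(0,\infty)$.
For such functions
\[
\|f'\mp\mu f/r\|^2=\|f'\|^2+\mu(\mu\mp1)\|f/r\|^2\geq\|f'\|^2 .
\]
By closure, this inequality and the condition $f(0)=0$ hold on the whole
domain. Thus $ru$, as a function of $r$ with values in $L^2$ of the unit
sphere, has a square integrable derivative. It has a limit at $r=0$, and the
limit contains only the $\eta_m$.

Near $\br_a$, in a suitable gauge, the operator $D$ of the background
\eqref{B} differs from the one-pole operator by a bounded term. Multiplying by
a cutoff function, we find for every $u\in\cD$
\begin{equation}\label{Gamma}
|\br-\br_a|\,u\longrightarrow\sum_m(\Gamma_au)_m\,\eta_m
\quad\text{in $L^2$ of the unit sphere, as }|\br-\br_a|\to0 .
\end{equation}
The boundary values of all poles form a continuous map
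$\Gamma:\cD\to\mathbb C^N$. It is onto, as one sees by cutting off
$\eta_m/r$. Let $\epsilon$ be the diagonal matrix equal to $\sgn q_a$ on the
components of pole $a$, and let $P_\pm=\frac12(1\pm\epsilon)$. Integration by
parts outside small spheres gives
\begin{equation}\label{green}
\la u,Dv\ra-\la Du,v\ra=\ii\,(\Gamma u)^\dagger\epsilon\,\Gamma v,
\qquad u,v\in\cD .
\end{equation}
There is no contribution from infinity, whatever $\mathbf B_0$ is, because the
commutator of $D$ with a cutoff function of radius $R$ is $O(1/R)$.

For four-component spinors we define
\begin{equation}
\psi_\out=P_+\Gamma\psi_R+P_-\Gamma\psi_L,\qquad
\psi_\inc=-\ii\,(P_+\Gamma\psi_L+P_-\Gamma\psi_R).
\end{equation}
Then Eq.~\eqref{green} yields
\begin{equation}\label{green4}
\la\psi,H\chi\ra-\la H\psi,\chi\ra
=\ii\,(\psi_\out^\dagger\chi_\out-\psi_\inc^\dagger\chi_\inc),
\end{equation}
so the self-adjoint hamiltonians $H_U$ are given by the conditions
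\begin{equation}\label{bc}
\psi_\out=U\psi_\inc,\qquad U\in U(N).
\end{equation}
Local conditions have the form $U=\bigoplus_aU_a$. Below we assume only that
$U$ commutes with $\epsilon$. The choice $U_a=\e^{\ii\Theta_a}$ is the
condition (52) of Ref.~\cite{SSV}, where the upper and lower components are
$(\psi_R\pm\psi_L)/\sqrt2$. If all poles have the CP-conserving condition
$U_a=1$, and a phase of the mass is removed by the chiral rotation
$\e^{\ii\Theta\tau_3/2}$, one obtains
\begin{equation}\label{common}
U=\e^{\ii\Theta\epsilon}.
\end{equation}
We call this the case of a \emph{common vacuum angle}.

The matrix $\tau_2$ anticommutes with the differential expression \eqref{H},
and $(\tau_2\psi)_\out=\epsilon\psi_\inc$,
$(\tau_2\psi)_\inc=\epsilon\psi_\out$. Hence
\begin{equation}\label{tau2}
\tau_2H_U\tau_2=-H_{U^\dagger}.
\end{equation}

Next we solve the equations $Du=\pm\ii\kappa u$ for $\re\kappa>0$. Let $D_\pm$
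be the restriction of $D$ to spinors with $P_\pm\Gamma u=0$. By
Eq.~\eqref{green}, these two closed operators are adjoint to each other, and
$\pm\im\la u,D_\pm u\ra\leq0$. Thus both $D_\pm\mp\ii\kappa$ and its adjoint
are bounded below by $\re\kappa$, so $D_\pm\mp\ii\kappa$ is invertible. For
each $c\in\mathbb C^N$ there is therefore exactly one $u=G_\pm c\in\cD$ with
\begin{equation}\label{G}
Du=\pm\ii\kappa u,\qquad P_\pm\Gamma u=P_\pm c .
\end{equation}
It equals $w-(D_\pm\mp\ii\kappa)^{-1}(D\mp\ii\kappa)w$, for any $w$ with
$\Gamma w=P_\pm c$, and is analytic in $\kappa$.

The remaining boundary values of $G_+c$ define the $N_-\times N_+$ matrix
$S=P_-\Gamma G_+$. It is the amplitude for a Weyl fermion of imaginary energy
to pass from the positive poles to the negative ones. For real $\kappa$,
Eq.~\eqref{green} applied to $G_-c'$ and $G_+c$ gives
$P_+\Gamma G_-=S^\dagger$. Hence
\begin{equation}\label{K}
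\Gamma G_\pm=(1+K)P_\pm,\qquad
K=\begin{pmatrix}0&S^\dagger\\ S&0\end{pmatrix},\qquad
\epsilon K=-K\epsilon .
\end{equation}
With $u=v=G_\pm c$, the same identity gives $\|G_\pm\|^2\leq1/(2\kappa)$.

If all poles have the same sign, then $K=0$. Otherwise, let $\varphi(\br)$ be
the smaller of $d$ and the distance from $\br$ to the nearest positive pole.
Put $k=\re\kappa$, $u=G_+c$ with $c=P_+c$, and $v=\e^{2k\varphi}u$ in
Eq.~\eqref{green}. Since $|\bpartial\varphi|\leq1$,
\[
|c|^2-\e^{2kd}|Sc|^2=2k\int\dd^3r\,\e^{2k\varphi}\,
u^\dagger(1-\bsigma\cdot\bpartial\varphi)u\geq0 .
\]
Consequently, in any field $\mathbf B_0$,
\begin{equation}\label{bound}
\|S(\kappa)\|\leq\e^{-d\re\kappa}<1 .
\end{equation}

We can now solve $H\psi=\ii\omega\psi$ for $\omega\geq0$. From here on
\begin{equation}
\kappa=\sqrt{M^2+\omega^2},\qquad t=\frac M{\kappa+\omega}\in(0,1].
\end{equation}
The equation reads $D\psi=\tau_3(\ii\omega-M\tau_1)\psi$. The constant matrix
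on the right has eigenvectors $(1,-\ii t)$ and $(-\ii t,1)$, with eigenvalues
$\ii\kappa$ and $-\ii\kappa$. All square integrable solutions are therefore
$\psi=\Phi c$, $c\in\mathbb C^N$, where
\begin{equation}\label{Phi}
\Phi=\begin{pmatrix}G_+-\ii tG_-\\ G_--\ii tG_+\end{pmatrix}(1-\ii tK)^{-1}.
\end{equation}
By Eq.~\eqref{K}, their boundary values are
\begin{equation}\label{W}
(\Phi c)_\out=c,\qquad(\Phi c)_\inc=-Wc,\qquad
W(\omega)=\frac{t+\ii K}{1-\ii tK}.
\end{equation}
Eq.~\eqref{bound} implies that $\|W\|<1$ for $\omega>0$ and that
$W=O(1/\omega)$ at infinity. Also $\epsilon W\epsilon=W^\dagger$. The
solutions with energy $-\ii\omega$ are given by
$\tilde\Phi=\tau_2\Phi\epsilon$, and satisfy $(\tilde\Phi c)_\inc=c$,
$(\tilde\Phi c)_\out=-W^\dagger c$.

We call a bounded self-adjoint operator $\Upsilon$ a \emph{symmetry} if it
preserves $\cD$, commutes with $D$, and obeys $\Gamma\Upsilon=\Omega\Gamma$
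with a hermitian matrix $\Omega$ commuting with $\epsilon$. Uniqueness in
Eq.~\eqref{G} then gives $\Upsilon G_\pm=G_\pm\Omega$. Hence $\Omega$ commutes
with $K$, and $\Upsilon\Phi=\Phi\Omega$. A symmetry is conserved if $\Omega$
commutes with $U$.

The unit operator is always a conserved symmetry. Further symmetries exist in
an \emph{axial background}, in which the poles lie on the $z$ axis at
$z_1<z_2<\dots$ and $\mathbf A_0$ is axially symmetric. With $\vartheta_a$ the
polar angle seen from pole $a$, we may take
\begin{equation}\label{Jz}
e\mathbf A\cdot\dd\br=\sum_aq_a(1-\cos\vartheta_a)\dd\phi
+e\mathbf A_0\cdot\dd\br,\qquad
J_z=-\ii\partial_\phi-q+\tfrac12\sigma_3 .
\end{equation}
This $J_z$ includes the usual field term $-q_a\cos\vartheta_a$ of each pole.
The strings passing through pole $a$ are removed by extracting from $u$ the
factor $\exp(2\ii\phi\sum_{b>a}q_b)$. Thus $J_z$ acts on $(\Gamma_au)_m$ as
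multiplication by
\begin{equation}\label{ell}
m+\ell_a,\qquad\ell_a=\sum_{b>a}q_b-\sum_{b<a}q_b,\qquad
|m|\leq|q_a|-\tfrac12 .
\end{equation}
Every bounded real function $f(J_z)$ is a symmetry. Unbounded functions are
allowed too, because the ranges of $G_\pm$ lie in finitely many eigenspaces of
$J_z$, and only those will contribute.

Let $N^j_\pm$ be the number of boundary components with $J_z=j$ and
$\epsilon=\pm1$, where $j\in q+\frac12+\mathbb Z$. Pole $a$ contributes
$\frac12[\sgn(\ell_a+q_a-j)-\sgn(\ell_a-q_a-j)]$ to $N^j_+-N^j_-$. Since
$\ell_a-q_a=\ell_{a+1}+q_{a+1}$, the sum over poles telescopes:
\begin{equation}\label{tele}
N^j_+-N^j_-=\begin{cases}\sgn q,&|j|<|q|,\\ 0,&|j|>|q|.\end{cases}
\end{equation}

\section{Resolvent and spectral phases}

Let $R_U=(H_U-\ii\omega)^{-1}$ with $\omega>0$, and let $\psi=R_U\chi$.
Applying Eq.~\eqref{green4} to $\tilde\Phi c$ and $\psi$, we get
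\[
\tilde\Phi^\dagger\chi=-\ii(W\psi_\out+\psi_\inc)=-\ii(1+WU)\psi_\inc .
\]
Thus $\psi_\out=\ii F_U\tilde\Phi^\dagger\chi$, where
$F_U=U(1+WU)^{-1}=(1+UW)^{-1}U$. For a second boundary condition $V$, the
spinor $(R_U-R_V)\chi$ solves the homogeneous equation and is fixed by its
outgoing value. This gives Krein's formula,
\begin{equation}\label{krein}
R_U-R_V=\ii\,\Phi\,(F_U-F_V)\,\tilde\Phi^\dagger .
\end{equation}
Eq.~\eqref{green4} also gives
$(\omega-\omega_1)\tilde\Phi(\omega_1)^\dagger\Phi(\omega)
=W(\omega)-W(\omega_1)$ for any $\omega_1>0$, so that
\begin{equation}\label{gram}
\tilde\Phi^\dagger\Phi=\partial_\omega W .
\end{equation}

Conjugation by $\tau_2$ does not change $\tr_\tau$. By Eq.~\eqref{tau2},
$\tr_\tau(H_U+\ii\omega)^{-1}=-\tr_\tau R_{U^\dagger}$, and therefore
\begin{equation}\label{X}
X(\omega)=\tr_\tau(R_U-R_{U^\dagger})
=\ii\tr_\tau\Phi\,(F_U-F_{U^\dagger})\,\tilde\Phi^\dagger .
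\end{equation}
This operator has rank at most $2N$, so it suffices to estimate its operator
norm. At large $\omega$, $F_U=U+O(\omega^{-1})$, while $\Phi$ and $\tilde\Phi$
equal the columns $(G_+,G_-)$ and $\ii(G_-,G_+)$ up to $O(\omega^{-3/2})$.
Hence
\[
X=G_+(U-U^\dagger)G_-^\dagger+G_-(U-U^\dagger)G_+^\dagger+O(\omega^{-2}).
\]
The two explicit terms vanish, because $G_\pm=G_\pm P_\pm$ and $U$ commutes
with $P_\pm$.

For small $\omega$, consider the spinors with $\psi_\inc=\psi_\out=0$. They
form a subspace of codimension $N$ in the domain of $H_U$, and on it
$\|H\psi\|^2=\|D\psi\|^2+M^2\|\psi\|^2$ by Eq.~\eqref{green}. The spectrum in
$(-M,M)$ thus consists of at most $N$ eigenvalues. It follows that
$H/(H^2+\omega^2)$ stays bounded as $\omega\to0$, even if there are zero
modes.

The trace norm of $X(\omega)$ is therefore at most
$\mathrm{const}/(M^2+\omega^2)$. Both expressions in Eq.~\eqref{mats} converge
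in trace norm, and $\cN(T)$ is of trace class. Since the first expression is a
Riemann sum for the second, $\cN(T)\to\cN(0)$ as $T\to0$.

For a symmetry $\Upsilon$, Eqs.~\eqref{krein} and \eqref{gram} give
\begin{equation}\label{trres}
\Tr\Upsilon(R_U-R_V)=\ii\tr\Omega\,(F_U-F_V)\,\partial_\omega W .
\end{equation}
Conjugating by $\epsilon$, one sees that
$\tr\Omega F_{U^\dagger}\partial_\omega W$ is the complex conjugate of
$\tr\Omega F_U\partial_\omega W$. From now on, suppose that either $\Upsilon$
is conserved or $K=0$. In both cases
$\tr\Omega F_U\partial_\omega W=\partial_\omega\tr\Omega\ln(1+UW)$, with the
logarithm defined by its power series. We arrive at
\begin{equation}\label{delta}
\Tr\Upsilon X(\omega)=-2\delta_\Upsilon'(\omega),\qquad
\delta_\Upsilon(\omega)=\im\tr\Omega\ln\bigl[1+UW(\omega)\bigr],
\end{equation}
with $\delta_\Upsilon(\infty)=0$. In two cases this spectral phase can be
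found without knowing $K$.

If all poles have the same sign, then $W=t$. Let $\e^{\ii\Theta_k}$ be the
eigenvalues of $U$, and $\Omega_{kk}$ the diagonal elements of $\Omega$ in an
orthonormal eigenbasis of $U$. Then
\begin{equation}\label{dlike}
\delta_\Upsilon=\sum_{k=1}^N\Omega_{kk}\arg(1+t\e^{\ii\Theta_k}).
\end{equation}

Now let the signs be arbitrary and the vacuum angle common,
Eq.~\eqref{common}. The matrices $\Omega$, $\epsilon$ and $K^2$ commute. Hence
$\mathbb C^N$ splits into $\ker K$ and planes on which $\Omega$ is constant,
$\epsilon=\mathrm{diag}(1,-1)$, and $K$ has off-diagonal elements $s>0$. On
such a plane
\begin{equation}\label{block}
\det(1+UW)=
\frac{|1+t\e^{\ii\Theta}|^2+s^2|\e^{\ii\Theta}-t|^2}{1+t^2s^2}>0 .
\end{equation}
For $\omega>0$ both eigenvalues of $1+UW$ have positive real parts, so their
arguments cancel. The planes thus contribute neither to $\delta_\Upsilon$ nor
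to $\tr\epsilon\Omega$. On $\ker K$ we have $W=t$, and we conclude that
\begin{equation}\label{dcommon}
\delta_\Upsilon=\tr(\epsilon\Omega)\,\arg(1+t\e^{\ii\Theta}).
\end{equation}

\section{Induced quantum numbers and zero modes at zero temperature}

Eqs.~\eqref{mats} and \eqref{delta} give
$O_\Upsilon(0)=-\delta_\Upsilon(+0)/\pi$. At $\omega=0$ the product $UW$
becomes the unitary matrix
\begin{equation}\label{Ut}
\tilde U=U\,\frac{1+\ii K_0}{1-\ii K_0},\qquad K_0=K|_{\kappa=M}.
\end{equation}
An eigenvalue $\e^{\ii\alpha}$ of $\tilde U$ with $|\alpha|<\pi$ contributes
$\alpha/2$ to $\delta_I(+0)$. To treat the eigenvalue $-1$, we use
$t=1-\omega/M+O(\omega^2)$ and $\kappa=M+O(\omega^2)$:
\[
1+UW=1+\tilde U-\omega\,\tilde UY+O(\omega^2),\qquad
Y=\frac1M\,\frac{1-K_0^2}{1+K_0^2}>0 .
\]
By first-order perturbation theory for a semisimple eigenvalue \cite{Kato},
the small eigenvalues of $1+UW$ are $\omega y+o(\omega)$. Here $y$ runs over
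the eigenvalues of $Y$ compressed to $\ker(1+\tilde U)$. These are positive,
so the corresponding arguments tend to zero. Applying this in each eigenspace
of $\Omega$, or using Eq.~\eqref{dlike} if $K=0$, we obtain
\begin{equation}\label{vac}
O_\Upsilon(0)=-\frac1{2\pi}\tr\Omega\Arg\tilde U ,
\end{equation}
where $\Arg\e^{\ii\alpha}=\alpha$ for $|\alpha|<\pi$, and $\Arg(-1)=0$.

By Eqs.~\eqref{bc} and \eqref{W}, the spinor $\Phi(0)c$ is a zero mode of
$H_U$ if and only if $\tilde Uc=-c$. Eq.~\eqref{corr0} becomes
\begin{equation}\label{fluct}
\Delta(0;\Upsilon_1,\Upsilon_2)=\tfrac14\tr_{\ker(1+\tilde U)}\Omega_1\Omega_2 .
\end{equation}
The vacuum charge is thus sharp if and only if $n_0=\dim\ker(1+\tilde U)$ is
zero. The spectrum of $K_0$ is symmetric, so $\det\tilde U=\det U$ and
\begin{equation}\label{frac}
\exp[-2\pi\ii\,O_I(0)]=(-1)^{n_0}\det U .
\end{equation}
Whenever the vacuum charge is sharp, its fractional part is independent of the
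positions of the poles and of $\mathbf B_0$.

For like poles $\tilde U=U$, and sharpness is decided by the boundary
conditions alone. For a common vacuum angle, Eq.~\eqref{block} at $t=1$ shows
that there are no zero modes if $\Theta\ne\pi$, whereas
\begin{equation}\label{n0}
n_0=\dim\ker K_0\geq|N_+-N_-|=2|q|\qquad(\Theta=\pi).
\end{equation}
Isolated poles would have $N$ zero modes in all. It remains to decide how many
of them survive at finite separations.

Consider an axial background in which $\mathbf B_0$ has no azimuthal
component; we call it \emph{poloidal}. We may then take
$e\mathbf A\cdot\dd\br=\mathcal A(\rho,z)\dd\phi$ in cylindrical coordinates.
We claim that, in a sector $J_z=j$ and for any $\kappa>0$, the matrices $S$
and $S^\dagger$ cannot both have a kernel. This is an analogue of the
vanishing theorems for generalized analytic functions \cite{Vek,HLS}. Our
coefficients are singular on the axis and do not decay, so we give a direct
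proof.

Suppose that both have a kernel. Then there are nonzero $u,v\in\cD$ in this
sector with
\[
Du=\ii\kappa u,\quad P_-\Gamma u=0,\qquad Dv=-\ii\kappa v,\quad P_+\Gamma v=0.
\]
They are smooth away from the poles, and at each pole at least one of them has
zero boundary value. Write
\[
u=\frac{\e^{\ii(j+q)\phi}}{\sqrt{2\pi\rho}}
\begin{pmatrix}\e^{-\ii\phi/2}u_1(\rho,z)\\
\e^{\ii\phi/2}u_2(\rho,z)\end{pmatrix},\qquad
h=\frac{j+q-\mathcal A}\rho .
\]
The equation for $u$ becomes
\begin{equation}\label{real}
\partial_zu_1+\partial_\rho u_2+hu_2+\kappa u_1=0,\qquad
\partial_\rho u_1-\partial_zu_2-hu_1+\kappa u_2=0,
\end{equation}
and that for $v$ is the same with $\kappa\to-\kappa$. These systems are real.
Conjugation of $u_1,u_2$ amounts to
$u(\rho,\phi,z)\to\overline{u(\rho,-\phi,z)}$, which preserves $|u|$ and
preserves smoothness in every gauge patch. Passing to a nonzero real or
imaginary part, we may assume that $u_{1,2}$ and $v_{1,2}$ are real.

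For $\hat u=u_1+\ii u_2$ and $\hat v=v_1+\ii v_2$ the systems read
\begin{equation}\label{vekua}
(\partial_z-\ii\partial_\rho)\hat u=-(\kappa+\ii h)\hat u^*,\qquad
(\partial_z-\ii\partial_\rho)\hat v=(\kappa-\ii h)\hat v^* .
\end{equation}
Their product satisfies
\begin{equation}\label{product}
(\partial_z-\ii\partial_\rho)(\hat u\hat v)
=-2\ii\bigl[\kappa\im(\hat u^*\hat v)+h\re(\hat u^*\hat v)\bigr].
\end{equation}
The real part of this equation shows that
$\hat u\hat v=\partial_\rho\Psi-\ii\partial_z\Psi$ for a real function $\Psi$
on the half-plane $\rho>0$. The imaginary part then gives
\begin{equation}\label{ineq}
|\nabla^2\Psi|\leq2\sqrt{\kappa^2+h^2}\,|\nabla\Psi|,\qquad
|\nabla\Psi|=2\pi\rho\,|u||v|,
\end{equation}
with $\nabla=(\partial_\rho,\partial_z)$. Thus
$\nabla^2\Psi=\mathbf b\cdot\nabla\Psi$ with a locally bounded $\mathbf b$. By
Hopf's maximum principle \cite{GT}, a nonconstant solution of such an equation
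attains neither its maximum nor its minimum in the interior of a domain.

The second relation in \eqref{ineq} shows that $\Psi$ extends continuously to
each segment of the axis between poles and is constant there. It also shows
that the variation of $\Psi$ along a half-circle centred on the axis is at
most the integral of $|u||v|$ over the corresponding sphere. For a sphere
shrinking to a pole this integral tends to zero by Eq.~\eqref{Gamma}, since
one boundary value vanishes. Hence $\Psi$ is continuous at the poles and takes
one value, say zero, on the whole axis. The integral also tends to zero along
a sequence of spheres growing to infinity, because $|u||v|$ is integrable. The
maximum principle in the corresponding half-discs gives $\Psi=0$, that is,
$\hat u\hat v=0$. But by Carleman's theorem \cite{Vek}, a nonzero solution of
an equation of the form \eqref{vekua} with locally bounded coefficients has
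only isolated zeros. This contradiction proves the claim.

The kernel of $K$ in sector $j$ therefore has dimension $|N^j_+-N^j_-|$. By
Eq.~\eqref{tele}, in every poloidal background
\begin{equation}\label{rank}
\dim\ker K=2|q|,\qquad\mathrm{rank}\,S=\min(N_+,N_-)
\qquad\text{for all }\kappa>0 .
\end{equation}
At $\Theta=\pi$ there is exactly one zero mode for each $j$ with $|j|<|q|$,
and
\begin{equation}\label{fluctpi}
\Delta(0;I,I)=\tfrac12|q|,\qquad
\Delta(0;J_z,J_z)=\tfrac16|q|\bigl(q^2-\tfrac14\bigr).
\end{equation}
A magnetically neutral poloidal system thus has a sharp vacuum charge at all
common vacuum angles and all separations.

For $\mathbf B_0=0$, the first formula in \eqref{fluctpi} extends to almost
all positions of the poles in space. To see this, displace the poles by small
vectors $\mathbf y_a$. Pull the problem back by the map
$\br\to\br+\sum_a\chi_a(\br)\mathbf y_a$, where the cutoff functions $\chi_a$
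have disjoint supports and $\chi_a=1$ near $\br_a$. The field two-form
$\mathcal F_b$ of pole $b$ is then replaced by its pull-back under
$\br\to\br+\mathbf Y_b$, where
$\mathbf Y_b=\sum_a\chi_a\mathbf y_a-\mathbf y_b$ vanishes near $\br_b$. The
potential changes by the one-form
\[
\sum_b\int_0^1\dd\lambda\;\mathcal F_b|_{\br+\lambda\mathbf Y_b}
(\mathbf Y_b,\ \dd\br+\lambda\,\dd\mathbf Y_b),
\]
which is bounded and analytic in the $\mathbf y_a$, uniformly in $\br$. The
coefficients of the derivatives change analytically, and only in a compact set
away from the poles. Thus $\cD$ and $\Gamma$ stay fixed, and
$(D-\ii M,\,P_+\Gamma)$ is an analytic family of invertible maps
$\cD\to\cH\oplus\mathbb C^{N_+}$. It follows that $\det S^\dagger S$ (or
$\det SS^\dagger$, if $N_+>N_-$) is a real-analytic function on the connected
space of configurations of distinct points. By Eq.~\eqref{rank} it is nonzero
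for collinear points, so its zeros form a set of measure zero.

\section{Induced quantum numbers and correlations at nonzero temperature}

Eqs.~\eqref{def}, \eqref{mats} and \eqref{delta} give the general thermal
average,
\begin{equation}\label{thermal}
O_\Upsilon(T)=\frac2\beta\sum_{n=0}^\infty\partial_\omega\,
\im\tr\Omega\ln\Bigl(1+U\,\frac{t+\ii K}{1-\ii tK}\Bigr)
\Big|_{\omega=\omega_n}.
\end{equation}
Since $\partial_\omega t=-t/\kappa$ and $t+1/t=2\kappa/M$,
\begin{equation}
\partial_\omega\arg(1+t\e^{\ii\Theta})
=-\frac{M\sin\Theta}{2\kappa(\kappa+M\cos\Theta)} .
\end{equation}
Each term $\arg(1+t\e^{\ii\Theta})$ of the spectral phase thus contributes the
function $\nu(\Theta,T)$ of Eq.~\eqref{nu}.

For a common vacuum angle, Eq.~\eqref{dcommon} yields
$O_\Upsilon(T)=\tr(\epsilon\Omega)\,\nu(\Theta,T)$. In particular, in every
background \eqref{B} and for all $T\geq0$,
\begin{equation}\label{witten}
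O_I(T)=2q\,\nu(\Theta,T).
\end{equation}
In an axial background Eq.~\eqref{tele} gives, in addition,
\begin{equation}\label{fJ}
O_{f(J_z)}(T)=\sgn(q)\,\nu(\Theta,T)\sum_{|j|<|q|}f(j).
\end{equation}
All moments of $J_z$ are those of a single pole of charge $q$. For example,
$O_{J_z}=0$ and $O_{J_z^2}=\frac13(q^2-\frac14)O_I$.

For like poles with any boundary condition, Eq.~\eqref{dlike} yields
\begin{equation}\label{like}
O_\Upsilon(T)=\sum_{k=1}^N\Omega_{kk}\,\nu(\Theta_k,T).
\end{equation}
If $U_a=\e^{\ii\Theta_a}$, the total charge is the sum of the charges
$Q_a=2e|q_a|\nu(\Theta_a,T)$ of the isolated poles, however much their
polarization clouds overlap. In an axial background Eq.~\eqref{ell} gives
\begin{equation}\label{SZ}
O_{J_z}(T)=\sum_{a<b}(Q_ag_b-Q_bg_a).
\end{equation}
This is the Schwinger--Zwanziger combination of electric and magnetic charges
\cite{Schw,Zw}. Here it is an exact thermal average, independent of the
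distances between the poles.

Eq.~\eqref{like} also covers all self-adjoint extensions for one pole with
$\mathbf B_0=0$. In that case the solutions \eqref{G} are combinations of
$\e^{-\kappa r}\eta_m/r$, so $\cN(T)$ acts only in the lowest partial wave.
Any hermitian operator $\Upsilon$ acting on angles and spin may be replaced by
its compression to that wave. The compression is a symmetry, with
$\Omega_{mm'}=\la\eta_m,\Upsilon\eta_{m'}\ra$. For the squared orbital, spin
and total angular momenta, $\Omega$ equals $|q|(|q|+1)$, $\frac34$ and
$q^2-\frac14$. The proportionality of these quantities to $O_I$, found in
Ref.~\cite{SSV}, therefore holds for every $U$. The vanishing of the angular
momentum vector does not. For $|q|=1$ and
$U=\mathrm{diag}(\e^{\ii\Theta},\e^{-\ii\Theta})$ in the basis
$m=\pm\frac12$, one has $O_I=0$ and $O_{J_z}=\nu(\Theta,T)$.

We turn to poles of both signs with unrelated boundary conditions. Let $Z_\pm$
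be the two diagonal blocks of $Z=(1+tU)^{-1}(U-t)$. From
$1+UW=(1+tU)(1+\ii ZK)(1-\ii tK)^{-1}$ we get
\begin{equation}
\det(1+UW)=\det(1+tU)\,
\frac{\det(1+Z_+S^\dagger Z_-S)}{\det(1+t^2S^\dagger S)} .
\end{equation}
Let $\gamma(\omega)$ be the continuous argument of
$\det(1+Z_+S^\dagger Z_-S)$ that vanishes at infinity. The deviation from the
sum of one-pole values is
\begin{equation}\label{dev}
O_I^{\rm int}(T)\equiv O_I(T)-\sum_{k=1}^N\nu(\Theta_k,T)
=\frac2\beta\sum_{n=0}^\infty\gamma'(\omega_n).
\end{equation}
Eq.~\eqref{bound} and Cauchy's inequality give
$\|\partial_\kappa S\|\leq d\,\e^{1-\kappa d}$ for $\kappa d>1$. The matrices
$Z$ and $\partial_\omega Z$ are bounded for $\omega\geq\pi/\beta$, uniformly
in $U$. At fixed $N$, $M$ and $T>0$, therefore,
\begin{equation}\label{decay}
O_I^{\rm int}(T)=O\bigl(d\,\e^{-2d\sqrt{M^2+\pi^2/\beta^2}}\bigr),
\qquad d\to\infty,
\end{equation}
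uniformly in $U$, $\mathbf B_0$ and the arrangement of the poles.

This deviation does occur. Take a poloidal background with angle $\Theta_+$ at
all positive poles and $\Theta_-$ at all negative ones. Then
\[
Z_\pm=\frac{\omega\cos\Theta_\pm+\ii\kappa\sin\Theta_\pm}
{\kappa+M\cos\Theta_\pm},\qquad
\im Z_+Z_-=\frac{\omega\kappa\sin(\Theta_++\Theta_-)}
{(\kappa+M\cos\Theta_+)(\kappa+M\cos\Theta_-)} .
\]
If $\sin(\Theta_++\Theta_-)=0$, the determinant is real and nonzero for all
$\omega>0$, so $\gamma=0$. Otherwise $\gamma=\sum_s\arg(1+s^2Z_+Z_-)$, with
principal arguments, where $s$ runs over the singular values of $S$. By
Eq.~\eqref{rank}, $S\ne0$. Thus $\gamma(\omega)$ is nonzero and has the sign
of $\sin(\Theta_++\Theta_-)$ for all $\omega>0$. The derivative $\gamma'$ is
bounded near zero, as $X$ is, and decays exponentially. We may integrate
Eq.~\eqref{dev} term by term, and $\sum_n(2n+1)^{-2}=\pi^2/8$ gives
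\begin{equation}
k_B\int_0^\infty\dd T\,O_I^{\rm int}(T)
=-\frac14\int_0^\infty\dd\omega\,\gamma(\omega)\ne0 .
\end{equation}
We conclude that
\begin{equation}\label{iff}
O_I^{\rm int}(T)=0\ \text{ for all }T
\quad\Longleftrightarrow\quad\Theta_++\Theta_-\in\pi\mathbb Z .
\end{equation}

At zero temperature the deviation is $-\gamma(+0)/\pi$. For a pair of minimal
poles with $0<\Theta_\pm<\pi$, put
$p=|S(M)|^2\tan\frac12\Theta_+\tan\frac12\Theta_-$. The determinant tends to
$1-p$ as $\omega\to0$. Also $p>1$ implies $\Theta_++\Theta_->\pi$, and hence
$\gamma<0$. Thus
\begin{equation}
O_I(0)=-\frac{\Theta_++\Theta_-}{2\pi}
+\begin{cases}0,&p<1,\\ 1,&p>1,\end{cases}
\end{equation}
and the charge fails to be sharp exactly at $p=1$. Since $S(M)\ne0$, such
angles exist at every separation, although neither pole alone has a zero mode.

Finally, the dependence of the thermal correlations on the boundary condition
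is finite in infinite volume. Indeed, $R_U^2-R_V^2$ has rank at most $2N$ and
norm at most $2/\omega^2$, so the difference of two series \eqref{corr}
converges in trace norm. Let $\Upsilon_1$ and $\Upsilon_2$ be commuting
symmetries that are conserved for both $U$ and $V$. Using
$R_U^2=-\ii\partial_\omega R_U$ and Eq.~\eqref{trres}, we find
\begin{multline}\label{corrT}
\Delta_U(T;\Upsilon_1,\Upsilon_2)-\Delta_V(T;\Upsilon_1,\Upsilon_2)\\
=-\frac2{\beta^2}\sum_{n=0}^\infty\partial_\omega^2\,
\re\tr\Omega_1\Omega_2\bigl[\ln(1+UW)-\ln(1+VW)\bigr]\Big|_{\omega=\omega_n},
\end{multline}
where the difference on the left is taken under the trace. For like poles
$W=t$, and this expression is again explicit.

\section{Summary}

The thermal quantum numbers of a Dirac monopole were known for one pole with a
rotationally invariant field and boundary condition \cite{Cor,Dun,SSV}. We
have obtained them for any finite system of poles in any smooth magnetic
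field, with all local self-adjoint boundary conditions, see Eqs.~\eqref{vac}
and \eqref{thermal}. As in the earlier work, the background is fixed, and the
electric field of the induced charge is neglected.

The geometry enters only through the amplitude $S$ for passing from monopoles
to antimonopoles. This amplitude is absent for like poles and cancels for a
common vacuum angle, which gives the closed formulas
\eqref{witten}--\eqref{SZ}. In particular, the thermal Witten effect depends
on the background only through the total magnetic charge. For other boundary
conditions additivity can fail, see Eq.~\eqref{iff}. We have not found $S$ in
closed form, but its effect on the charge is exponentially small at large
separations for $T>0$, Eq.~\eqref{decay}, and is an integer at $T=0$ in the
absence of zero modes, Eq.~\eqref{frac}.

The vacuum charge is sharp exactly when $-1$ is not an eigenvalue of the
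matrix \eqref{Ut}. For a common vacuum angle $\Theta\ne\pi$ this holds in
every background. At $\Theta=\pi$ the variance of the fermion number is at
least $|q|/2$. It equals $|q|/2$ in all poloidal backgrounds and, for
$\mathbf B_0=0$, at almost all positions of the poles. Whether exceptional
noncollinear configurations have further zero modes is left open.

\end{document}
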